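\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\Lo}[1]{\|#1\|_{L^1}}
\newcommand{\Li}[1]{\|#1\|_{L^\infty}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title{Navier--Stokes equations on a freely evolving surface:\\ Global solutions and relaxation of the tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

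\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations for an inextensible Boussinesq--Scriven film whose shape is one of the unknowns. The film is a graph over $\R^2$, and there is no bending force, friction or external force. Consider any planar Navier--Stokes flow with smooth, compactly supported initial velocity, of arbitrary size. We prove that arbitrarily close to its initial state there is an open set of finite energy data for which the coupled system has a unique classical solution for all time. The tension of these solutions is generated by transverse waves and converges to a positive constant by a form of Landau damping. The waves scatter, and the lateral velocity stays close to the planar flow.
\end{abstract}

\section{Introduction}
The analysis of incompressible flow on a fixed manifold goes back to Ebin and Marsden \cite{EM}. For viscous flow on a fixed closed surface, global existence and long time behaviour are well understood \cite{PSW,SW}. Fluid films and biological membranes, however, move. Their equations of motion are derived in \cite{KLG,JOR}, and \cite{BRS} compares several derivations. If the geometric evolution is prescribed, only the tangential equations remain. Olshanskii, Reusken and Zhiliakov \cite{ORZ} proved that these are well-posed on every time interval for data of any size. They singled out the coupled system, in which the surface is unknown, as an open problem \cite[Remark~2.1]{ORZ}.

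The published results for an unknown surface include a bending force. Wang, Zhang and Zhang \cite{WZZ} and Abels, Liu and Poiatti \cite{ALP} obtain solutions for a short time. Lengeler \cite{Len} obtains global solutions near minimizers of the bending energy, in a model with a bulk fluid and no inertia. We know of no global existence theorem for the coupled system of \cite{ORZ}. There are three obstacles. The normal equation is a wave equation only while the surface stress is positive definite, and this stress is an unknown. Near a flat surface the viscosity does not damp the waves at the linear level, so they decay only like $t^{-1/2}$. Finally, a film of finite kinetic energy cannot draw area from infinity. Its tension at infinity is a Lagrange multiplier, and the coupling of this multiplier to the waves does not weaken as their amplitude tends to zero.

The main result of this paper, Theorem~\ref{main}, gives global solutions for open sets of data, with no symmetry assumption and no restriction on the Reynolds number. The data consist of an arbitrary localized lateral flow and a small, fast transverse wave. The wave is close to one that is \emph{balanced} in the sense of Definition~\ref{bal}; a radial bump set in uniform motion is the basic example. The wave keeps the film taut for all time. The tension converges to the final kinetic energy divided by the conserved excess area. Closed surfaces and waves far from balanced ones are not treated.

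The proof uses null forms \cite{Kl}, as does the global theory of two-dimensional incompressible elastodynamics and viscoelasticity \cite{Lei,CLLM}. In place of commuting vector fields we use an $L^1$--$L^\infty$ scheme in the spirit of \cite{KP}. We supplement it with bilinear $L^1$ estimates that come from the geometry of two intersecting circles; see \cite{KRT} for physical space proofs of bilinear $L^2$ estimates. The tension at infinity is controlled by a Volterra equation and a Penrose type condition, an idea from the theory of Landau damping \cite{MV}.

Section~\ref{s2} rewrites the equations as a wave--heat--elliptic system and describes the data. Section~\ref{s3} contains the local theory and the bilinear estimates. Global existence is proved in section~\ref{s4}, which ends with the energy balance.

\section{Surface Navier--Stokes equations}\label{s2}
Let $\Gamma(t)\subset\R^3$ be a material surface with unit normal $\mathbf n$, tangential projector $\mathbf P$, velocity $\mathbf u$, normal speed $V_\Gamma$ and rate-of-strain tensor $E_s(\mathbf u)$. We write $\sigma$ for the tension, which is minus the surface pressure. With unit density, viscosity $\mu>0$ and no area force, the system \cite[(2.2)--(2.3)]{ORZ} is
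\begin{equation}\label{NS}
\dot{\mathbf u}=\Div_\Gamma\big(\sigma\mathbf P+2\mu E_s(\mathbf u)\big),\qquad \Div_\Gamma\mathbf u=0,\qquad V_\Gamma=\mathbf u\cdot\mathbf n .
\end{equation}
Throughout, $\|\cdot\|_s$ is the norm of $H^s(\R^2)$, $B_\rho=\{|x|<\rho\}$, $\jb t=1+|t|$, $a^\perp=(-a_2,a_1)$ and $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. The Leray projector is $\PP$, and $\partial$ is the space-time gradient.

\subsection{Equations for a graph}
Let $\Gamma(t)$ be parametrized by $X=(x,h(t,x))$, $x\in\R^2$, with $h(t)$ compactly supported. Put
\[
p=\nabla h,\quad k=h_t,\quad J=\sqrt{1+|p|^2},\quad g=I+p\otimes p,\quad \kappa=-J^{-1}g^{ij}h_{ij},
\]
where subscripts on $h$ and $k$ denote derivatives. We write $\mathbf u=(v,w)$, so that the kinematic condition reads $w=k+v\cdot p$. The strain rate and the stress have components
\[
E=\sym(\nabla v+p\otimes\nabla w),\qquad S=\sigma g^{-1}+2\mu g^{-1}Eg^{-1},
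\]
and \eqref{NS} becomes
\begin{equation}\label{graph}
J_t+\Div(Jv)=0,\qquad J(\partial_t+v\cdot\nabla)\mathbf u=\partial_i(JS^{ij}\partial_jX).
\end{equation}
Let $N$ be a large integer. By a \emph{solution} we mean one with $(h,\mathbf u)\in C(H^{N+1}\times H^N)\cap C^1(H^N\times H^{N-2})$ and $\nabla\sigma\in C(L^2)$, for which $\sigma$ and the support of $h$ are bounded on bounded time intervals.

The normal component of the momentum equation is
\begin{equation}\label{wave}
h_{tt}=S:\nabla^2h-A,\qquad A=2v\cdot\nabla k+v\otimes v:\nabla^2h .
\end{equation}
Its tangential component is $\dot{\mathbf u}\cdot\partial_jX=\partial_j\sigma+\mu f_j$, where $f$ is the covariant divergence of $2E$ in the metric $g$. Set $V=\PP(v+wp)$ and $\zeta=\curl V$. The matrix $\partial_i\mathbf u\cdot\partial_jX$ has symmetric part $E$, and its antisymmetric part has $(1,2)$ entry $\zeta/2$. Its curl in the index $i$ is $\{p_j,w\}$. Together with $g^{ij}E_{ij}=0$ this gives
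\begin{equation}\label{CR}
\Div E=\nabla\tr E+\tfrac12\nabla^\perp\zeta+\{p^\perp,w\},\qquad \tr E=J^{-2}p\cdot Ep .
\end{equation}
Let $\pr{a,b,\dots}$ denote a finite sum of products of components of $a,b,\dots$, with coefficients that are smooth functions of $p$. The Christoffel symbols are $p_lh_{ij}/J^2$. Hence
\begin{equation}\label{ft}
f=\nabla^\perp\zeta+\tilde f,\qquad \tilde f=2\{p^\perp,w\}+\pr{p,p,\nabla E}+\pr{p,\nabla p,E}.
\end{equation}
The curl of the tangential equation is $\zeta_t+\Div(\zeta v)=\mu\curl f$, that is,
\begin{equation}\label{heat}
V_t-\mu\Delta V=\PP\Phi,\qquad \Phi=-\zeta v^\perp+\mu\tilde f .
\end{equation}
The velocity is recovered from $(h,k,V)$ by solving
\begin{equation}\label{vel}
\PP(gv+kp)=V,\qquad \Div(Jv)=-J^{-1}p\cdot\nabla k .
\end{equation}

To find the tension, note that \eqref{graph} implies $J_{tt}=\Div\Div(Jv\otimes v-JS)$. We insert
\begin{gather*}
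\Div(JS)=Jg^{-1}(\nabla\sigma+\mu f)-J^{-1}(S:\nabla^2h)\,p,\\
J_{tt}=\Div(J^{-1}h_{tt}\,p)-Z,\qquad Z:=J^{-1}g^{ij}(h_{ij}h_{tt}-k_ik_j),
\end{gather*}
and obtain
\begin{equation}\label{ten}
\begin{gathered}
\Delta\sigma=\Div W_1+Z,\\
W_1=(I-Jg^{-1})(\nabla\sigma+\mu f)-\mu\tilde f+\Div(Jv\otimes v)+J^{-1}A\,p .
\end{gathered}
\end{equation}
When $h_{tt}$ is replaced by the right-hand side of \eqref{wave}, this is an elliptic equation for $\sigma$ with the operator $\mathcal L\sigma=\Div(Jg^{-1}\nabla\sigma)-J\kappa^2\sigma$.

Conversely, \eqref{wave} and \eqref{heat}--\eqref{ten} imply \eqref{graph}. Let $r\in L^2$ be the horizontal part of the residual of the momentum equation. The residual is tangential by \eqref{wave}, while \eqref{ten} and \eqref{heat} give $\Div r=0$ and $\curl(gr/J)=0$. Thus $\int r\cdot gr/J=0$, and the residual vanishes.

\subsection{Initial data}
Since $Jv\in L^2$, the compactly supported function $\Div(Jv)$ has mean zero. The \emph{excess area} $\mathcal A=\int(J-1)\,dx$ is therefore conserved. For small amplitudes this constraint suggests the model
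\[
h_{tt}=\sigma_\infty\Delta h,\qquad \sigma_\infty=\|\nabla h_t\|_0^2/\|\Delta h\|_0^2,
\]
in which $\|\nabla h\|_0$ is constant. We perturb those of its solutions that have constant tension.

\begin{definition}\label{bal}
A pair $H_0,H_1\in C_c^\infty(B_{\rho_0})$ is \emph{balanced} if, for all $r>0$,
\[
\varrho(r):=r^2\int_{|\xi|=r}|\hat H_0|^2=\int_{|\xi|=r}|\hat H_1|^2>0,\qquad \int_{|\xi|=r}\hat H_1\overline{\hat H_0}=0 .
\]
The Fourier transform is normalized to be unitary. We denote by $H$ the solution of the free wave equation with data $(H_0,H_1)$.
\end{definition}

For a balanced pair,
\begin{equation}\label{corr}
r^2\int_{|\xi|=r}\hat H(t)\overline{\hat H(s)}=\varrho(r)\cos r(t-s).
\end{equation}
In particular $\|\nabla H\|_0$ and $\|\Delta H\|_0=\|\nabla H_t\|_0$ are constant. If $H_0$ is radial and $\hat H_0$ has no zeros, then $(H_0,-\sqrt2\,\partial_1H_0)$ is balanced. For such an $H_0$ one may take the sum of $\varphi*\varphi$ and a generic dilate of it, with $\varphi\ne0$ radial.

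Fix a balanced pair and any solenoidal $\bar v_0\in C_c^\infty(\R^2)^2$. Let $\bar v$ be the solution of the planar Navier--Stokes equations with viscosity $\mu$ and initial value $\bar v_0$. We consider data $(h_0,k_0,v_0)$ such that $h_0,k_0$ are supported in $\overline B_{\rho_0}$, the second equation in \eqref{vel} holds, and
\begin{equation}\label{data}
\|h_0-\eps H_0\|_{N+1}+\|\lambda^{-1}k_0-\eps H_1\|_N<\delta^2\eps,\qquad \|v_0-\bar v_0\|_{L^1\cap H^N}<\eps .
\end{equation}
These conditions are open among the compatible data. They can be met when $\eps$ is small in terms of $\delta$ and $\lambda$. Take $h_0=\eps H_0$ and $k_0=\eps\lambda(H_1+sH_0)$, with $s=O(\eps^2)$ chosen so that $J^{-1}p\cdot\nabla k$ has mean zero. Then let $Jv_0-\bar v_0$ be a compactly supported field of size $O(\lambda\eps^2)$ with the required divergence.

We replace $t,\mathbf u,\sigma$ by $\lambda t,\mathbf u/\lambda,\sigma/\lambda^2$ and work in these variables until Theorem~\ref{main}. The equations keep their form, with $\mu$ replaced by $\nu=\mu/\lambda\le1$. The planar flow becomes $\bar V(t)=\lambda^{-1}\bar v(t/\lambda)$.

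\section{Preliminaries}\label{s3}

\subsection{Elliptic problems and local solvability}
A \emph{state} is a triple $Y=(h,k,V)$ with $\Div V=0$, with $h,k$ supported in a disc $B_\rho$, and with $\int J^{-1}p\cdot\nabla k=0$. We put
\[
\partial h=(k,p),\quad |Y|_s=\|\partial h\|_s+\|V\|_s,\quad D=\|\partial h\|_{W^{2,\infty}},\quad L=\log(2+\rho).
\]
The state is \emph{admissible} if $|Y|_N<\infty$, $h\ne0$ and $\|\partial h\|_6\le\eps_*$, where $\eps_*=\eps_*(N)$ is small. Then $\kappa\ne0$, because $\int\kappa h=\int|p|^2/J$. If $z$ is supported in $B_\rho$ and has mean zero, and if $\nabla\sigma\in H^1$, the Fourier transform gives
\begin{equation}\label{log}
\|\nabla\Delta^{-1}z\|_0+\Li{\Delta^{-1}z}\lesssim L\|z\|_{L^1\cap L^2},\qquad \operatorname{osc}_{B_\rho}\sigma\lesssim L\|\nabla\sigma\|_1 .
\end{equation}

\begin{lemma}\label{ell}
For an admissible state, \eqref{vel} and \eqref{ten} determine $v\in H^N$ and a bounded $\sigma$ with $\nabla\sigma\in H^{N-2}$. They depend smoothly on the state, $\int Z=0$, and $\sigma$ has a limit $\sigma_\infty$ as $|x|\to\infty$. The following bounds hold with constants depending only on $N$.

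\emph{(a)} Let $0<\eps\le1$ and $L+\eps^{-1}\|\partial h\|_N+\|V\|_N+\eps/\|\kappa\|_0\le\Theta$. Then $\|v-V\|_N\lesssim\eps^2\Theta^C$. Along a solution, for $2j+s\le N-6$,
\begin{equation}\label{crude}
\eps^{-1}\|\partial_t^j\partial h\|_s+\|\partial_t^j(V,v,E,\nabla\sigma)\|_s+\Li{\partial_t^j\sigma}\lesssim\Theta^C .
\end{equation}

\emph{(b)} If $\sigma,v,E$ are bounded by $2$ in $W^{1,\infty}$, then
\begin{equation}\label{tame}
\begin{aligned}
\|\nabla v\|_{N-1}&\lesssim\|\zeta\|_{N-1}+D\|\partial h\|_N,\\
\|E\|_N+\|\nabla^2S\|_{N-2}&\lesssim\|\zeta\|_N+D\|\partial h\|_N,\\
\|\tilde f\|_{N-1}&\lesssim D^2\|\zeta\|_N+D\|\partial h\|_N .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
System \eqref{vel} is equivalent to
\[
v=V-\PP\big(kp+(p\cdot v)p\big)-(I-\PP)\big((J-1)v\big)-\nabla\Delta^{-1}(J^{-1}p\cdot\nabla k).
\]
Since $p$ is small in $H^6$, the Moser product inequality shows that the Neumann series converges in $H^s$ for $s\le N$. With \eqref{log} this gives the bounds for $v-V$ and $\nabla v$.

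The first identity in \eqref{CR} is a Cauchy--Riemann system for the trace-free part of $E$. By the second, the trace is a small multiple of $E$. Another Neumann series gives
\[
\|E\|_N\lesssim\|E\|_0+\|\zeta\|_N+\|\{p^\perp,w\}\|_{N-1}+D\|p\|_N\Li E .
\]
The product inequality now yields the bounds for $E$ and $\tilde f$ in \eqref{tame}. Note that $E$ is one derivative smoother than its definition suggests.

Next consider $\mathcal L\sigma=\Div W+z$, where $z$ is supported in $B_\rho$, $2\le s\le N-2$ and $\|W\|_{L^1\cap H^s}+\eps^{-2}\|z\|_{L^1\cap H^s}\le M$. The Lax--Milgram lemma applies in the space normed by $\|\nabla\sigma\|_0+\|\kappa\sigma\|_0$. This space contains the constants, and $C_c^\infty$ is dense in it by a logarithmic cut-off. Put
\begin{equation}\label{sig0}
\sigma_0=-\int z\Big/\int J\kappa^2,\qquad\text{so that}\quad|\sigma_0|\le M\Theta^2 .
\end{equation}
The function $z+J\kappa^2\sigma_0$ has mean zero. Testing with $\sigma-\sigma_0$ and using \eqref{log} bounds $\|\nabla\sigma\|_0+\|\kappa(\sigma-\sigma_0)\|_0$, and then $\|\nabla\sigma\|_1$, by $CM\Theta^C$. Testing with $1$ shows that $\sigma-\sigma_0$ vanishes somewhere in $B_\rho$. By \eqref{log} and elliptic regularity, $\|\sigma\|_{L^\infty(B_\rho)}+\|\nabla\sigma\|_s\lesssim M\Theta^C$. Representing $\sigma$, up to a constant, by Newtonian potentials extends the sup bound to $\R^2$ and gives the limit $\sigma_\infty$.

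Equation \eqref{ten} has this form, with $W$ at least quadratic and $z$ at least quadratic in derivatives of $h$. Testing it with $1$ gives $\int Z=0$. Derivatives of $v$ and $\sigma$ with respect to the state or to time solve the same linear problems, with sources of the same structure formed from lower derivatives. This proves smoothness. It also proves \eqref{crude} by induction on $j$, because \eqref{wave} and \eqref{heat} cost at most two spatial derivatives per time derivative, and \eqref{wave} is linear and homogeneous in $h$.

Finally, under the hypothesis of (b),
\[
\|\nabla^2\sigma\|_{N-2}\lesssim\|W_1\|_{N-1}+\|Z\|_{N-2}\lesssim D^2\|\nabla^2\sigma\|_{N-2}+\|\zeta\|_N+D\|\partial h\|_N .
\]
We absorb the first term and obtain the bound for $S$.
\end{proof}

We use the standard energy estimate for the linear equation $\psi_{tt}+2v\cdot\nabla\psi_t+(v\otimes v-S):\nabla^2\psi=0$ with $v,S$ bounded and $S\ge\frac18I$. The quantity $\mathcal E$ defined by
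\[
\mathcal E^2=\sum_{|\alpha|\le N}\int|(\partial_t+v\cdot\nabla)\nabla^\alpha\psi|^2+S\nabla\nabla^\alpha\psi\cdot\nabla\nabla^\alpha\psi
\]
is equivalent to $\|\partial\psi\|_N$. The Moser commutator inequality gives
\begin{equation}\label{energy}
\mathcal E'\lesssim\Li{\partial(v,S)}\,\mathcal E+\|\nabla^2(v,S)\|_{N-2}\Li{\nabla\partial\psi}.
\end{equation}

\begin{lemma}\label{local}
An admissible state $Y_0$ with $\|\partial h\|_6\le\eps_*/2$ and $S\ge\frac14I$ generates a unique solution on an interval $[0,t_0]$, and $\zeta\in L^2(0,t_0;H^N)$. The time $t_0$ depends only on $\nu$ and on upper bounds for $|Y_0|_N$, $\rho$ and $1/\|\kappa\|_0$.
\end{lemma}

\begin{proof}
Put $|Y|_s^*=\sup_t|Y|_s+\nu^{1/2}\|\zeta\|_{L^2H^s}$. Consider the curves $Y$ on $[0,t_0]$ that start at $Y_0$, have $h,k$ supported in $\overline B_{\rho+1}$, and satisfy $|Y|^*_N\le M_0$ and $\sup_t|Y_t|_{N-2}\le M_1$. We do not impose the mean value condition on these curves. Instead we subtract from $J^{-1}p\cdot\nabla k$ in \eqref{vel} the multiple of a fixed bump function that makes its mean zero. This only adds lower order terms. For small $t_0$ the other conditions of admissibility and $S\ge\frac18I$ hold along each curve. The proof of Lemma~\ref{ell} gives
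\begin{gather*}
\|\nabla^2(v,S)\|_{N-2}\le C(M_0)(1+\|\zeta\|_N),\qquad\Li{\partial(v,S)}\le C(M_0,M_1),\\
\|\Phi\|_{N-1}\le C\nu\eps_*^2\|\zeta\|_N+C(M_0).
\end{gather*}
Solve \eqref{wave} and \eqref{heat} as linear equations with these $v,S,\Phi$, and call the result $\tilde Y$. By \eqref{energy} and the energy inequality for the heat equation,
\[
|\tilde Y|_N^*\le C(Y_0)+C\eps_*^2M_0+C(M_0,M_1,\nu)\,t_0^{1/2}
\]
for small $t_0$. The equations give $|\tilde Y_t|_{N-2}\le C(M_0)$, and the speed of propagation is finite. Choosing $M_0$, $M_1$, $t_0$ in this order, we find that $Y\mapsto\tilde Y$ preserves our set of curves.

The same estimates for differences, with $4$ in place of $N$, show that this map has Lipschitz constant $C\eps_*^2+C(M_0,M_1,\nu)t_0^{1/2}<1$ for the norm $|\cdot|_4^*$. The set is complete in this norm, so there is a unique fixed point. It is continuous in time in the norm $|\cdot|_N$, since it solves the two linear equations. At the fixed point $\frac d{dt}\int J_t=-\int Z=0$, so the bump correction vanishes. The difference estimate also proves uniqueness.
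\end{proof}

\subsection{Decay classes}
All functions of time are defined on an interval $[0,t_*]$, and no constant depends on $t_*$. For $T\ge1$ let $I_T=\{t\in[0,t_*]:T\le1+t\le2T\}$, and put
\[
[y]_a=\sup_{T\ge1}T^a\Big(\frac1T\int_{I_T}|y|^{4/3}\Big)^{3/4},\qquad [y]_{a,2}=\sup_{T\ge1}T^a\Big(\frac1T\int_{I_T}|y|^2\Big)^{1/2}.
\]
We write $y\in M\cO(a)$ if $[y]_a\lesssim M$, and $y\in M\cO_2(a)$ if $[y]_{a,2}\lesssim M$. Both express decay like $t^{-a}$ on average, and the second implies the first. An exponent $a\pm$ stands for $a\pm C/N$ with an absolute constant $C$. Such losses occur a fixed number of times, and $N$ is taken so large that they preserve all strict inequalities between the exponents below.

We use interpolation in the following form. Let $r\in\{1,2,\infty\}$ and $\gamma\le1$.
\begin{enumerate}
\item[(I1)] Suppose that the spatial derivatives of $U$ up to order $N/3$ are $O(M\jb t^2)$ in $L^r$, and that $\|U\|_{L^r}\in\gamma M\cO(a)$. Then $\|U\|_{W^{30,r}}\in\gamma^{1-}M\cO(a-)$. The same holds for $\cO_2$ and for pointwise bounds in time.
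\item[(I2)] If moreover all space-time derivatives up to order $N/3$ obey this bound and $a>1$, then $\int\|\partial U\|_{W^{1,r}}\,dt\lesssim\gamma^{1/3}M$.
\end{enumerate}
Statement (I1) is the Gagliardo--Nirenberg inequality in $x$ followed by H\"older's inequality in $t$. For (I2), apply the Gagliardo--Nirenberg inequality in $t$ on unit intervals and sum. If $t_*<1$, combine it with the trivial bound $Ct_*M$.

\subsection{Circular waves}
In this subsection and the next, time is called $\tau$ and $\Box=\partial_\tau^2-\Delta$. For $\psi$ supported in $|x|\le\tau+\rho_1$, with $\rho_1$ fixed, put
\[
\cN_{n,a}(\psi)=\|(\psi,\psi_\tau)(0)\|_{W^{n,1}}+\big[\|\Box\psi\|_{W^{n,1}}\big]_a,\qquad\cN=\cN_{11,4/3}.
\]
Cutting off the fundamental solution of $\Delta^5$, we write the Dirac mass as $\varphi_0+\Delta^5\varphi_1$ with radial $\varphi_i\in C_c^7(B_1)$. The four free waves with data $(\varphi_i,0)$ and $(0,\varphi_i)$ are called \emph{elementary}. They are radial and vanish for $r=|x|\ge t+1$. Poisson's formula gives the classical bounds
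\begin{equation}\label{poisson}
|\partial^\alpha\phi(t,x)|\lesssim\jb t^{-1/2}\jb{t-r}^{-1/2-|\alpha|},\qquad|\alpha|\le3,
\end{equation}
cf.\ \cite[Section~6.2]{Hor}. Thus the derivatives of order one to three are bounded by a multiple of
\[
e(t,r)=\jb t^{-1/2}\jb{t-r}^{-3/2}\,1_{r\le t+1}.
\]
For $b=\partial_t\phi$ we also have
\begin{equation}\label{good}
\begin{gathered}
|(\partial_t+\partial_r)\phi|+|(\partial_t+\partial_r)b|\lesssim\jb t^{-3/2},\\
\Big|\Big(\partial_t+\partial_r+\frac1{2r}\Big)b\Big|\lesssim\jb t^{-2}r^{-1/2}\quad\text{for }r\ge\tfrac12 .
\end{gathered}
\end{equation}
For $r\le t/2$ or $t\le4$ this follows from \eqref{poisson}. Otherwise, integrate $(\partial_t-\partial_r)(\partial_t+\partial_r)(r^{1/2}\phi)=\frac14r^{-3/2}\phi$, and the same identity for $b$, along $t+r=\text{const}$, starting outside the support.

Duhamel's formula gives
\begin{equation}\label{rep}
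\psi(\tau,x)=\int_{s\le\tau}\phi(\tau-s,x-y)\,dm(\phi,s,y),
\end{equation}
where $m$ is a signed measure on the triples with $\phi$ elementary and $|y|\le s+\rho_1$. The derivative $\psi_\tau$ is obtained by differentiating $\phi$. The marginal $\bar m$ of $|m|$ in $s$ consists of an atom at $0$, bounded by the data, and a density bounded by $C\|\Box\psi(s)\|_{W^{10,1}}$.

For $\tau\in I_T$ we call $s$ \emph{early} if $s\le T/8$, and \emph{late} otherwise. We always assume that $T$ is large, since for bounded $T$ all estimates follow from the finiteness of $\bar m$. If $\cN_{10,a}(\psi)\le1$ and $a>1$, H\"older's inequality gives
\begin{equation}\label{late}
\bar m(\text{late})\lesssim T^{1-a},\qquad\|\bar m\|_{L^{4/3}(\text{late})}+\int_{\text{late}}\jb{\tau-s}^{-1/2}d\bar m\lesssim T^{3/4-a}.
\end{equation}
Define $\|U\|_{\mathcal M}=\Li U+\sup_{y,\rho}\rho^{-1}\int_{|x-y|<\rho}|U|$. A circle meets a disc of radius $\rho$ in length at most $2\pi\rho$, so $\|e\|_{\mathcal M}\lesssim\jb t^{-1/2}$. Now \eqref{rep}, \eqref{late} and the energy inequality give
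\begin{equation}\label{linear}
\jb\tau^{1/2}\|\partial\psi\|_{\mathcal M}+\|\partial\psi\|_6\lesssim\cN_{10,5/4}(\psi).
\end{equation}
If $U$ is supported in $B_{CT}$ and $\|U\|_{\mathcal M}\le1$, summation over dyadic annuli gives
\begin{equation}\label{morrey}
\Lo U\lesssim T,\qquad\int\frac{|U(x)|}{|x-y|}\,dx\lesssim\log(2T),\qquad\int|U(x)|\,\Big|\log\frac{|x-y|}T\Big|\,dx\lesssim T,
\end{equation}
the last one for $|y|\le CT$.

\subsection{Bilinear estimates}
The null forms are $Q_0(a,b)=a_\tau b_\tau-\nabla a\cdot\nabla b$, $Q_{0i}(a,b)=a_\tau\partial_ib-b_\tau\partial_ia$ and $\{a,b\}$. We first consider two elementary waves $\phi_j$ emitted at $(s_j,y_j)$, with $s_1\le s_2\le\tau$. Put $t_j=\tau-s_j$, $d=|y_1-y_2|$ and $\ell_0=t_1+t_2-d$. The two fronts collide head-on when $\ell_0=0$.

\begin{lemma}\label{pair}
\emph{(a)} For every null form, $\Lo{Q(\phi_1,\phi_2)}\lesssim\jb{t_1}^{-1/2}\big(\jb{t_2}^{-1/2}+\jb{\ell_0}^{-1/2}\big)$. Here either $\phi_j$ may be replaced by $\partial_\tau\phi_j$.

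\emph{(b)} We have $Q_0(\partial_\tau\phi_1,\partial_\tau\phi_2)=\Div W+R$, with $W,R$ supported in $|x-y_2|\le t_2+1$ and
\[
\Lo W\lesssim\jb{t_1}^{-1/2}\jb{t_2}^{-1/2}+\jb{\ell_0}^{-1},\qquad\Lo R\lesssim\jb{t_1}^{-1/2}\big(\jb{t_2}^{-3/2}+\jb{\ell_0}^{-3/2}\big).
\]

\emph{(c)} $\big|\frac d{d\tau}\int\nabla\phi_1\cdot\nabla\phi_2\big|\lesssim\jb{t_1}^{-1/2}\jb{\ell_0}^{-3/2}$.
\end{lemma}

\begin{proof}
Let $r_j=|x-y_j|$, $\omega_j=\nabla r_j$, $e_j=e(t_j,r_j)$, $r_-=\min(r_1,r_2)$ and $\ell=r_1+r_2-d\in[0,2r_-]$. Let $\vartheta\in(-\pi,\pi)$ be the oriented angle from $\omega_2$ to $\omega_1$, which is smooth where $\ell>0$. The law of cosines gives $4r_1r_2\cos^2\frac\vartheta2=\ell(r_1+r_2+d)$, and so
\begin{equation}\label{cos}
\frac\ell{4r_-}\le\cos^2\frac\vartheta2\le\frac\ell{r_-}.
\end{equation}
For $d>0$ the map $x\mapsto(r_1,r_2)$ is at most two-to-one and has Jacobian $|\sin\vartheta|$. Also $r_-\le\jb{t_2}$ on the support of $e_2$. Hence, for $0\le\gamma\le1$,
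\begin{equation}\label{master}
\int\big|\sin\tfrac\vartheta2\big|\frac{e_1e_2}{\jb\ell^\gamma}\,dx\lesssim\jb{t_2}^{1/2}\iint_{\ell>0}\frac{e_1e_2}{\ell^{1/2}\jb\ell^\gamma}\,dr_1dr_2\lesssim\jb{t_1}^{-1/2}\jb{\ell_0}^{-1/2-\gamma}.
\end{equation}
In the last step $\ell_+^{-1/2}\jb\ell^{-\gamma}$ is convolved twice with $\jb\cdot^{-3/2}$. For $d=0$ the left-hand side is zero.

(a) By \eqref{good}, $\partial\phi_j=(-1,\omega_j)\,\partial_r\phi_j+O(\jb{t_j}^{-3/2})$. Therefore
\begin{equation}\label{Qpt}
|Q|\lesssim\big|\sin\tfrac\vartheta2\big|e_1e_2+\jb{t_1}^{-3/2}1_{r_1\le t_1+1}\,e_2+\jb{t_2}^{-3/2}1_{r_2\le t_2+1}\,e_1 .
\end{equation}
We integrate, using \eqref{master} with $\gamma=0$ and the bound for $\|e_j\|_{\mathcal M}$.

(b) Put $b_j=\partial_\tau\phi_j$, denote radial derivatives by primes, and define $z_j$ by $\partial_\tau b_j=-b_j'-b_j/(2r_j)+z_j$. Where $\ell\ge1$ we have $r_-\ge\frac12$ and
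\[
Q_0(b_1,b_2)=(1-\cos\vartheta)b_1'b_2'+\frac{b_1b_2'}{2r_1}+\frac{b_1'b_2}{2r_2}+R_1,\qquad|R_1|\lesssim\frac{e_1e_2}{r_1r_2}+|z_1|e_2+|z_2|e_1 .
\]
Define
\[
W_0=\tan\tfrac\vartheta2\;b_1\nabla^\perp b_2+\frac{b_1b_2}{2r_2}\,\omega_2 .
\]
The fields $\nabla^\perp b_2=b_2'\omega_2^\perp$ and $\omega_2/r_2$ are solenoidal. Moreover $\omega_2^\perp\cdot\omega_1=\sin\vartheta$ and $\omega_2^\perp\cdot\nabla\vartheta=r_1^{-1}\cos\vartheta-r_2^{-1}$. It follows that
\begin{equation}\label{ident}
Q_0(b_1,b_2)-\Div W_0=\frac12\tan^2\frac\vartheta2\,\Big(\frac1{r_1}+\frac1{r_2}\Big)b_1b_2'+\frac{1-\cos\vartheta}{2r_2}\,b_1'b_2+R_1 .
\end{equation}
Set $W=\chi(\ell)W_0$, with $\chi$ smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Where $\ell\ge1$ we have $e_j/r_j\lesssim\jb{t_j}^{-3/2}$, and \eqref{cos} gives
\[
\big|\tan\tfrac\vartheta2\big|\lesssim\big|\sin\tfrac\vartheta2\big|\,r_-^{1/2}\jb\ell^{-1/2},\qquad r_-^{-1}\tan^2\tfrac\vartheta2\lesssim\big|\sin\tfrac\vartheta2\big|\,\jb\ell^{-1}.
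\]
The bound for $W$ follows from \eqref{master} with $\gamma=\frac12$ and the bound for $\|e_1\|_{\mathcal M}$. The first two terms on the right of \eqref{ident} are covered by \eqref{master} with $\gamma=1$. By \eqref{good}, the bounds for $\|e_j\|_{\mathcal M}$ and $\int e_2/r_2\lesssim\jb{t_2}^{-1/2}$,
\[
\int_{\ell\ge1}|R_1|\lesssim\jb{t_1}^{-3/2}\jb{t_2}^{-1/2}+\jb{t_1}^{-1/2}\jb{t_2}^{-3/2}\lesssim\jb{t_1}^{-1/2}\jb{t_2}^{-3/2}.
\]
The rest of $R$ is $(1-\chi)Q_0-W_0\cdot\nabla\chi$. It is supported in $\ell\le2$ and is $O(e_1e_2)$, because $|\nabla\ell|=2\cos\frac\vartheta2$. Where $r_-\ge4$, \eqref{cos} gives $\sin^2\frac\vartheta2\ge\frac12$, and \eqref{master} with $\gamma=1$ applies. The set $r_-\le4$ has bounded area, and $e_1e_2\lesssim\jb{t_1}^{-1/2}\jb{t_2}^{-2}$ on it.

(c) The quantity equals $-\Delta\Psi(y_1-y_2)$, where $\Psi=\partial_t\phi_1(t_1)*\phi_2(t_2)+\phi_1(t_1)*\partial_t\phi_2(t_2)$ is formed with the waves centred at the origin. Since $(\partial_{t_1}-\partial_{t_2})\Psi=0$, this is a free wave at time $t_1+t_2$, with data supported in $B_2$. Apply \eqref{poisson} to it.
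\end{proof}

\begin{lemma}\label{bil}
Let $\cN(\psi),\cN(\psi')\le1$.

\emph{(a)} Let $Q$ be a null form with arguments among $\psi,\partial_1\psi,\partial_2\psi$. For $\{\cdot,\cdot\}$ the argument $\psi_\tau$ is also allowed. Then
\[
\Lo Q\in\cO_2(1-),\qquad\Lo Q\lesssim\jb\tau^{-1/2},\qquad\Li Q\lesssim\jb\tau^{-13/12}.
\]

\emph{(b)} $\Delta\psi\Delta\psi'-\nabla\psi_\tau\cdot\nabla\psi'_\tau=\Div W+R$, where $W,R$ are supported in $|x|\le\tau+\rho_1+1$, $\Lo W\in\cO(1)$ and $\Lo R\in\cO(11/6)$.

\emph{(c)} $\frac d{d\tau}\int\nabla\psi\cdot\nabla\psi'\in\cO(11/6)$.
\end{lemma}

\begin{proof}
We represent both factors by \eqref{rep}, using a separate measure for $\partial_i\psi$, and integrate Lemma~\ref{pair} over the pairs, labelled so that $s_1\le s_2$. For (b) note that $\Delta\phi=\partial_t^2\phi$. Let $\bar m$ be the sum of the marginals; it satisfies \eqref{late} with $a=4/3$. We have $\ell_0=2(\tau-\tau_0)$ with $\tau_0\le s_1+s_2+\rho_1$. Let $\tau\in I_T$. If both times are early, then $t_1,t_2,\ell_0\gtrsim T$.

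(a) The pointwise bound for $\Lo Q$ follows from $\int\jb{t_1}^{-1/2}d\bar m\lesssim T^{-1/2}$. The $L^2(I_T)$ norm of the bound in Lemma~\ref{pair}(a) is $O(T^{-1/2+})$ if $s_1$ is early. If both times are late it is $O(1)$, and these pairs have mass $O(T^{-2/3})$. This proves the first claim.

For two early times, $|\sin\frac\vartheta2|\le d/r_1$ and \eqref{Qpt} give $|Q|\lesssim T^{-2}\jb{s_2}$, which integrates to $O(T^{-4/3})$. If $s_2$ is late we use $|Q|\lesssim\jb{t_1}^{-1/2}\jb{t_2}^{-1/2}$, which integrates to $O(T^{-1/2-7/12})$.

(b), (c) The term $\jb{t_1}^{-1/2}\jb{t_2}^{-1/2}$ integrates to $O(T^{-1})$, and so does $\jb{\ell_0}^{-1}$ over the pairs of early times. The other pairs have mass $O(T^{-1/3})$, and $\jb{\ell_0}^{-1}$ is bounded in $L^{4/3}(d\tau)$. Hence $\Lo W\in\cO(1)$.

It remains to bound by $CT^{-13/12}$ the $L^{4/3}(I_T)$ norm of the integral of
\[
\jb{t_1}^{-1/2}\jb{\tau-\tau_1}^{-3/2},\qquad\text{where }\tau_1=s_2\text{ or }\tau_1=\max(s_2,\tau_0).
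\]
In both cases $s_2\le\tau_1\le s_2+s_1+\rho_1$. Pairs of early times contribute $T^{-2+3/4}$. For pairs of late times we use $t_1\ge s_2-s_1$. By the Minkowski and Hardy--Littlewood--Sobolev inequalities they contribute
\[
\iint_{\text{late}}\jb{s_2-s_1}^{-1/2}\,d\bar m\,d\bar m\lesssim\|\bar m\|_{L^{4/3}(\text{late})}^2\lesssim T^{-7/6}.
\]
Finally fix the first wave, with $s_1$ early. Divide the time axis into intervals $K_n$ of integer length $l\ge s_1+\rho_1$, with $l\lesssim\jb{s_1}$. Let $m_1$ be the image under $\tau_1$ of the total variation measure of the late second waves. Then $m_1(K_n)\le\bar m((K_{n-1}\cup K_n)\cap\text{late})$. Hence
\[
\big\|\jb\cdot^{-3/2}*m_1\big\|_{L^{4/3}}\lesssim\Big(\sum_nm_1(K_n)^{4/3}\Big)^{3/4}\lesssim l^{1/4}\|\bar m\|_{L^{4/3}(\text{late})}\lesssim\jb{s_1}^{1/4}T^{-7/12}.
\]
Since $\jb{t_1}^{-1/2}\lesssim T^{-1/2}$ and $\int\jb{s_1}^{1/4}d\bar m\lesssim1$, these pairs contribute $T^{-13/12}$.
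\end{proof}

\section{Global well-posedness}\label{s4}
We first record the decay of the planar flow. Since $\int\bar v_0=0$, the heat evolution of $\bar v_0$ is $O(\jb t^{-1})$ in $L^2$. The theorems of Wiegner \cite{Wi} and Schonbek and Wiegner \cite{ScW} then give $\|\nabla^j\bar v\|_0\le C_j\jb t^{-1-j/2}$ for all $j$, with no smallness condition. The initial vorticity is the Laplacian of a test function, and the source in the vorticity equation is $-\curl\Div(\bar v\otimes\bar v)$. Duhamel's formula therefore gives
\[
\Lo{\curl\bar v}\lesssim\jb t^{-1}+\int_0^t\jb{t-s}^{-1}\|\bar v\|_2^2\,ds\lesssim\jb t^{-1}.
\]
For the rescaled flow $\bar V$ and its vorticity $\bar\zeta$ we obtain
\begin{equation}\label{planar}
\|\bar V\|_{N+3}+\Lo{\bar\zeta}\lesssim(\lambda+t)^{-1},\qquad\|\bar V\|_{W^{1,\infty}}\lesssim\lambda^{1/2}(\lambda+t)^{-3/2}.
\end{equation}
We put $V'=V-\bar V$, $\zeta'=\curl V'$ and $\rho_1=\rho_0+1+\int_0^\infty\Li{\bar v}\,dt$.

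The limiting wave speed is not known in advance, so we introduce a clock that follows the tension. Define $c,\beta,q,\tau$ by
\[
c_t=\sigma_\infty-c^2,\quad c(0)=1,\qquad\sigma_\infty=c^2(1+\beta),\qquad q=\sigma-\sigma_\infty,\qquad\tau=\int_0^tc .
\]
Then $k=ch_\tau$ and $h_{tt}=c^2(h_{\tau\tau}+\beta h_\tau)$. Hence
\begin{equation}\label{box}
\Box h=\beta(\Delta h-h_\tau)+F,\qquad c^2F=h_{tt}-\sigma_\infty\Delta h .
\end{equation}
The free wave $H$ is evaluated at time $\tau$.

\subsection{A priori bounds}
Let $\eta>0$ be small in terms of $N$. We assume that a solution with data \eqref{data} exists on $[0,t_*]$ and satisfies
\begin{align}
&h=0\ \text{ for }|x|\ge\tau+\rho_1,\qquad\|\sigma-1\|_{W^{1,\infty}}\le\tfrac12,\tag{H1}\\
&\|\partial h\|_N\le C_1\eps\jb t^\eta,\qquad\|V'\|_N\le\eps^{1/2}\jb t^\eta,\tag{H2}\\
&\cN(h-\eps H)\le\delta^{3/4}\eps,\tag{H3}\\
&[\beta]_{11/6}\le\delta,\tag{H4}\\
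&\mathcal V:=\sup_t\jb t^{1/3}\|V'\|_0+\big[\|\nabla V'\|_0\big]_{3/4,2}\le\eps^{1/2}.\tag{H5}
\end{align}
We shall improve each of these bounds. The parameters are chosen in the order $C_1$, $\delta$, $\lambda$, $\eps$. Constants $C_0$ depend only on $N,\mu,\bar v_0,\rho_0,H_0,H_1$. Implicit constants may also depend on $C_1$, and constants $C_\lambda$ also on $\lambda$. By $o(1)$ we denote a number that becomes arbitrarily small when first $\lambda$ is taken large and then $\eps$ small.

By (H1), $\frac12\le c^2\le\frac32$, so the decay classes in $t$ and in $\tau$ agree. By (H3), \eqref{linear} and \eqref{corr}, the state is admissible and $\|\Delta h\|_0=\eps\|\Delta H_0\|_0+O(\delta^{3/4}\eps)$. Thus Lemma~\ref{ell}(a) applies with $\Theta\lesssim\jb t^\eta$. We fix $\eta$ so that $\Theta^C\lesssim\jb t^{0+}$ there. This supplies the hypotheses of (I1) and (I2) wherever they are used below.

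In particular, (I1) with $M=\eps$ turns (H3) into $\cN_{23,5/4}(h-\eps H)\lesssim\delta^{1/2}\eps$. By \eqref{linear}, for $j\le13$,
\begin{equation}\label{decay}
\begin{gathered}
\jb t^{1/2}\|\nabla^j\partial h\|_{\mathcal M}+\|\nabla^j\partial h\|_0\lesssim\eps,\\
\jb t^{1/2}\|\nabla^j\nabla_{\tau,x}(h-\eps H)\|_{\mathcal M}\lesssim\delta^{1/2}\eps .
\end{gathered}
\end{equation}
There is no loss in these rates.

We write $G\in M\cG$ if $\Lo G\in M\cO(1-)$ and $\Li G\in M\cO(\frac{13}{12}-)$, and we define $\cG_2$ in the same way with $\cO_2$. By Lemma~\ref{bil}(a), the null forms of $h$ listed there lie in $\eps^2\cG_2$. If $G\in o(1)\cG$ is a sum of products that each contain two $L^2$ factors from \eqref{crude}, then (I1) shows that its spatial derivatives up to order $30$ lie in $o(1)\cG$ too.

We call $U$ a \emph{small potential} if $|U|\lesssim|G|+|x|^{-1}*|G|$ for some $G\in o(1)\cG$. Since $\Li{|x|^{-1}*|G|}^2\lesssim\Lo G\Li G$, and by \eqref{morrey} and \eqref{decay}, a small potential satisfies
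\begin{equation}\label{pot}
\Li U\in o(1)\,\cO(\tfrac{25}{24}-),\qquad\Lo{U\,\nabla^j\partial h}\in o(1)\eps\,\cO(\tfrac32-)\quad(j\le13).
\end{equation}

\subsubsection*{Lateral velocity}
The part $-\frac12kp$ of the velocity travels with the wave. The remainder $\tilde v=v-V+\frac12kp$ satisfies
\begin{equation}\label{divcurl}
\begin{aligned}
\Div\tilde v&=\tfrac12(k\Delta h-p\cdot\nabla k)+\pr{p,p,p,\nabla k}-\Div\big((J-1)v\big),\\
\curl\tilde v&=-\tfrac12\{k,h\}-\{v\cdot p,h\}.
\end{aligned}
\end{equation}
The quadratic terms are null forms. Both right-hand sides are compactly supported, have mean zero, and are $O(\eps^2\jb t^{-1/2+})$ in $L^1\cap L^2$. By \eqref{log} and (I1), $\|v-V\|_{10}\lesssim\eps^2\jb t^{-1/2+}$. By (H2), (H5) and (I1),
\[
\|V'\|_{10}\lesssim\eps^{1/2}\jb t^{-1/3+},\qquad\|\nabla V'\|_{10}\in\eps^{1/2}\cO_2(\tfrac34-).
\]
Hence $v$ is bounded and $\|\nabla v\|_8+\|E\|_8\in\cO_2(\frac12-)$. In \eqref{ft} we expand
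\[
\{p^\perp,w\}=\{p^\perp,k\}+v_i\{p^\perp,p_i\}+p_i\{p^\perp,v_i\}.
\]
The first two terms are null forms times bounded functions. Every other term of $\tilde f$ has two factors from \eqref{decay} and one of $\nabla v$, $E$, $\nabla E$. So $\tilde f\in\eps^2\cG_2$.

The difference $V'$ solves $V'_t-\nu\Delta V'=\PP\Phi'$, where
\[
\Phi'=-\big(\zeta'\bar V+\bar\zeta V'\big)^\perp-\big(\zeta'V'+\zeta(v-V)\big)^\perp+\nu\tilde f .
\]
Its initial value is the Leray projection of a field of size $O(\eps)$ in $L^1\cap H^N$. The last two terms of $\Phi'$ lie in $\eps\cG_2$. The first lies in $\eps^{1/2}\cG_2$, and by \eqref{planar} its norm in $L^1\cap L^2$ lies in $\mathcal V\,\cO_2(\frac43)$. As maps from $L^1\cap L^2$ to $L^2$, the operators $e^{\nu t\Delta}\PP$ and $\nabla e^{\nu t\Delta}\PP$ have norms at most $C_\lambda\jb t^{-1/2}$ and $C_\lambda t^{-1/2}\jb t^{-1/2}$. Duhamel's formula, with the Cauchy--Schwarz and Young inequalities in time, gives
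\[
\|V'\|_0\le C_\lambda(\mathcal V+\eps)\jb t^{-1/2+},\qquad\|\nabla V'\|_0\in C_\lambda(\mathcal V+\eps)\,\cO_2(1-).
\]
These rates are better than those in (H5). So the times beyond some $t_\lambda$ contribute at most $\frac12(\mathcal V+\eps)$ to $\mathcal V$. On $[0,3t_\lambda]$ the $L^2$ energy inequality and Gronwall's lemma give a contribution at most $C_\lambda\eps$. Therefore
\begin{equation}\label{Vdec}
\mathcal V\le C_\lambda\eps,\qquad\|v\|_8+\|E\|_7\le o(1)\jb t^{-1/2+},
\end{equation}
which improves (H5).

We have $\Phi'\in\eps^{1/2}\cG_2$, and so $\|\Phi'\|_3\in\eps^{1/3}\cO(\frac{25}{24}-)$ by (I1). The operator $e^{\nu t\Delta}\PP$ maps $L^1\cap H^3$ to $L^\infty$ with norm at most $C_\lambda\jb t^{-1}$. Its gradient does so with norm at most $C_\lambda\jb t^{-3/2}$, and maps $H^3$ to $L^\infty$ with norm at most $C_\lambda\jb t^{-1}$. Splitting Duhamel's integral at $t/2$, we find
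\begin{equation}\label{Vinf}
\Li{V'}\in o(1)\,\cO(1-),\qquad\Li{\nabla V'}\in o(1)\,\cO(\tfrac{25}{24}-).
\end{equation}
By \eqref{Vdec} the right-hand sides of \eqref{divcurl} lie in $o(1)\cG$. So $\tilde v$ and $\nabla\tilde v$ are small potentials. The same is then true of
\[
E-\sym\nabla V=\sym\big(\nabla\tilde v+\tfrac12(p\otimes\nabla k-k\nabla^2h)+p\otimes\nabla(v\cdot p)\big).
\]

\subsubsection*{Interaction of vorticity and waves}
The field $V$ is not a small potential, but it spreads diffusively and a wave crosses it quickly. We claim that
\begin{equation}\label{Vh}
\Lo{V\otimes\nabla^j\partial h}+\Lo{\nabla V\otimes\nabla^2h}\in o(1)\eps\,\cO(\tfrac{11}8-),\qquad j=1,2 .
\end{equation}
The second term is controlled by the first, by the product rule and (I1). For $\bar V$ the claim follows from $|\bar V|\lesssim|x|^{-1}*|\bar\zeta|$, \eqref{planar} and \eqref{morrey}, since $(\lambda+t)^{-1}\le\lambda^{-1/8}\jb t^{-7/8}$.

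For $V'$ let $t\in I_T$. We may assume that $T$ is large, as $\|V'\|_3=o(1)$. Write $V'=V_1+V_2$, where $V_1$ is the part of Duhamel's integral with $t-s\le T^{1/24}$. The kernel of $e^{\nu t\Delta}\PP$ is bounded by $C_\lambda(t+|x|^2)^{-1}$, and hence by $C_\lambda t^{-1/2}|x|^{-1}$. So $V_1$ satisfies \eqref{pot} with an additional factor $T^{1/48}$, which suffices.

The same kernel bound gives two estimates for $V_2$. First,
\begin{equation}\label{major}
\sup_{t\in I_T}|V_2(t,x)|\le\int\frac{dn(y)}{T^{1/24}+|x-y|^2},
\end{equation}
with a measure $n$ of mass $o(1)T^{0+}$. Second, the integral of $|V_2(t)|$ over any circle is at most
\[
C_\lambda\Big(\eps t^{-1/2}+\int_0^{t-1}(t-s)^{-1/2}\Lo{\Phi'}\,ds\Big)\le o(1)T^{-1/2+}.
\]
For an elementary wave emitted at $(s,y)$ put
\[
\Lambda(t)=\int_{B_{CT}}|V_2(t,x)|\,\jb{\tau-s-|x-y|}^{-3/2}dx .
\]
The two estimates give $\|\Lambda\|_{L^1(I_T)}\le o(1)T^{0+}$ and $\|\Lambda\|_{L^\infty(I_T)}\le o(1)T^{-1/2+}$. Hence $\|\Lambda\|_{L^{4/3}}\le o(1)T^{-1/8+}$ and $\|\Lambda\|_{L^4}\le o(1)T^{-3/8+}$. The $L^{4/3}(I_T)$ norm of $\jb{\tau-s}^{-1/2}\Lambda$ is thus at most $o(1)T^{-5/8+}$ for early $s$, and at most $o(1)T^{-3/8+}$ for late $s$. The late waves have mass $O(\eps T^{-1/3})$. Integration in \eqref{rep} gives $o(1)\eps T^{-5/8+}$, which proves \eqref{Vh}.

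\subsubsection*{Spatial variation of the tension}
The matrix
\[
Q_{ij}^h=h_{ij}\Delta h-h_{\tau i}h_{\tau j}=\delta_{ij}\{h_1,h_2\}-Q_0(h_i,h_j)
\]
consists of null forms, and
\begin{equation}\label{Z}
c^{-2}Z=(\Delta h)^2-|\nabla h_\tau|^2+\pr{p,p,Q^h}-\kappa(\Box h+\beta h_\tau).
\end{equation}
By (H3), (H4) and \eqref{decay}, the $L^1$ norms of the last two terms lie in $\eps^2\cO(\frac{11}6)$. Lemma~\ref{bil} gives $Z\in o(1)\cG$ and
\[
Z=\Div W+R,\qquad\Lo W\in\eps^2\cO(1),\qquad\Lo R\in\eps^2\cO(\tfrac{11}6),\qquad\int R=\int Z=0 .
\]

All terms of $W_1$ other than $(I-Jg^{-1})\nabla\sigma$ lie in $o(1)\cG$. This follows from \eqref{decay} and \eqref{Vdec}; for the sup norm of $\pr{v,\nabla v}$ we also use $\Li v\in\cO(1-)$. From \eqref{ten} and \eqref{log} we get $\|\nabla\sigma\|_0\in o(1)\cO(1-)$, after absorbing the exceptional term. By (I1) that term lies in $o(1)\cG$ as well. Thus $W_1$ and $\Delta\sigma$ lie in $o(1)\cG$, and $\nabla^jq$ is a small potential for $1\le j\le11$.

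For $q$ itself we use, on $I_T$, the formula
\[
q=\Delta^{-1}\Div(W_1+W)+\frac1{2\pi}\int\log\frac{|x-y|}T\,R(y)\,dy .
\]
By \eqref{morrey} and \eqref{decay}, for $j\le13$,
\begin{equation}\label{qh}
\Lo{q\,\nabla^j\partial h}\lesssim\eps T^{-1/2}\big(\log(2T)\Lo{W_1+W}+T\Lo R\big)\in o(1)\eps\,\cO(\tfrac43).
\end{equation}
This is exactly the rate in (H3), which is why Lemma~\ref{bil}(b) had to be free of losses.

The mean of $q$ over a disc of radius $l=T^{1/48}$ is $O(l^{-1}\Lo{W_1+W}+\log(2T)\Lo R)$. On that disc $q$ differs from its mean by at most $2l\Li{\nabla q}$. This gives the first of the bounds
\begin{equation}\label{qinf}
\Li q\in o(1)\,\cO(\tfrac{49}{48}-),\qquad\nu\Li E\in o(1)\,\cO(\tfrac{25}{24}-).
\end{equation}
The second follows from \eqref{planar}, \eqref{pot} and \eqref{Vinf}. We apply (I2) to $\beta$, $q$ and $\nu E$, and recall that $c_t=c^2\beta$. The result is
\begin{equation}\label{BV}
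\int\big(\|\partial\sigma\|_{W^{1,\infty}}+\nu\Li{\partial E}\big)\,dt\lesssim\delta^{1/3}+o(1).
\end{equation}
At $t=0$ the constant \eqref{sig0} is $\|\nabla k\|_0^2/\|\Delta h\|_0^2+o(1)=1+O(\delta^2)+o(1)$. The proof of Lemma~\ref{ell} gives $\|\sigma-\sigma_0\|_{W^{1,\infty}}=o(1)$ at that time. Hence \eqref{BV} improves the second part of (H1).

\subsubsection*{Wave equation}
Inserting $v=V+\tilde v-\frac12kp$ in \eqref{wave}, we get $c^2F=q\Delta h+F_1$ with
\begin{align*}
F_1={}&c^2p_j\,Q_0(h,h_j)+(c^2-\sigma J^{-2})\,p\otimes p:\nabla^2h\\
&-2(V+\tilde v)\cdot\nabla k+(2\nu g^{-1}Eg^{-1}-v\otimes v):\nabla^2h .
\end{align*}
Here $|c^2-\sigma J^{-2}|\lesssim|\beta|+|q|+|p|^2$. The terms with $V$ and $\nabla V$ are covered by \eqref{Vh}. All the others have $L^1$ norm in $o(1)\eps\,\cO(\frac32-)$, by Lemma~\ref{bil}(a), \eqref{decay}, \eqref{pot}, \eqref{Vdec} and \eqref{qinf}. Since $\frac{11}8>\frac43$, we may differentiate $F_1$ by means of (I1). For the derivatives of $q\Delta h$ we use \eqref{qh} if none falls on $q$, and \eqref{pot} otherwise. Thus
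\begin{equation}\label{F}
\|F\|_{W^{11,1}}\in o(1)\eps\,\cO(\tfrac43).
\end{equation}
Moreover $\|\Delta h-h_\tau\|_{W^{11,1}}\lesssim\eps\jb t^{1/2}$ by \eqref{morrey} and \eqref{decay}. Now \eqref{box} and (H4) give $\cN(h-\eps H)\lesssim(\delta+o(1))\eps$, which improves (H3).

\subsubsection*{Tension at infinity}
Define the symmetric bilinear forms
\[
\cI_1(\psi,\psi')=\frac12\frac d{d\tau}\int\nabla\psi\cdot\nabla\psi',\qquad\cI_2(\psi,\psi')=\int\big(\nabla\psi_\tau\cdot\nabla\psi'_\tau-\Delta\psi\Delta\psi'\big).
\]
By Lemma~\ref{bil}, $[\cI_j(\psi,\psi')]_{11/6}\lesssim\cN(\psi)\cN(\psi')$. We write $y\approx y'$ if $[y-y']_{11/6}\lesssim\delta^{3/2}+o(1)$.

Conservation of the excess area means that $\int p\cdot\nabla h_\tau\,(1-\frac12|p|^2+O(|p|^4))=0$. The quartic term is a null expression up to a divergence:
\[
4|p|^2p\cdot\nabla h_\tau=\Div(|p|^2h_\tau p)-(2p_ip_j+|p|^2\delta_{ij})\,Q_{0i}(h,h_j).
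\]
Hence $\cI_1(h,h)\in\eps^4\cO(2-)$. Next we integrate \eqref{Z}, using $\int Z=0$, the identity $\Box h+\beta h_\tau=\beta\Delta h+F$ and \eqref{F}. The two results are
\begin{equation}\label{constr}
\eps^{-2}\cI_1(h,h)\approx0,\qquad\eps^{-2}\cI_2(h,h)\approx\|\Delta H_0\|_0^2\,\beta .
\end{equation}

Write $h=\eps(H+H'+H'')$, where $H'$ has zero data and $\Box H'=\beta(\Delta H-H_\tau)$. Then $\cN(H')\lesssim\delta$. From \eqref{data}, \eqref{box}, the second line of \eqref{decay} and \eqref{F} we get $\cN(H'')\lesssim\delta^{3/2}+o(1)$. Since $\cI_j(H,H)=0$, it follows that $\eps^{-2}\cI_j(h,h)\approx2\cI_j(H,H')$.

Duhamel's formula and \eqref{corr} give
\[
\int\nabla H\cdot\nabla H'=-\int_0^\tau\beta(\tau-s)\int_0^\infty\big(\tfrac r2\sin2rs+\sin^2rs\big)\varrho(r)\,dr\,ds .
\]
So $2\cI_1(H,H')=-K*\beta$, where the convolution is over $[0,\tau]$ and
\[
K(s)=\int_0^\infty(r^2\cos2rs+r\sin2rs)\,\varrho(r)\,dr,\qquad K(0)=\|\Delta H_0\|_0^2 .
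\]
The equations for $H$ and $H'$ give $2\frac d{d\tau}\cI_1(H,H')=2\cI_2(H,H')-K(0)\beta$. Hence $2\cI_2(H,H')=-K'*\beta$. Adding the two relations in \eqref{constr}, we arrive at the Volterra equation
\begin{equation}\label{volt}
K(0)\beta+(K+K')*\beta\approx0 .
\end{equation}
Its kernel is not small. The function $\varrho$ is $r^3$ times a smooth, rapidly decreasing function, so $|K|+|K'|\lesssim\jb s^{-4}$. The Laplace symbol of the left-hand side of \eqref{volt} is
\[
(z+1)(z+2)\int_0^\infty\frac{r^2\varrho(r)}{z^2+4r^2}\,dr,\qquad\operatorname{Re}z>0 .
\]
The integral is positive for real $z\ge0$. It has nonzero imaginary part for nonreal $z$ with $\operatorname{Re}z>0$. At $z=\pm2ir_0$, $r_0>0$, its boundary value has imaginary part $\mp\frac\pi8r_0\varrho(r_0)$, which is nonzero by Definition~\ref{bal}. So the symbol has no zero in the closed right half-plane.

We now use the weighted Paley--Wiener theorem \cite[Chapter~2, Section~4]{GLS}. It states that if $\jb s^2a\in L^1(\R_+)$ and the Laplace transform of $a$ omits the value $-1$ on $\operatorname{Re}z\ge0$, then the inverse of $y\mapsto y+a*y$ is $y\mapsto y+a_1*y$ with $\jb s^2a_1\in L^1(\R_+)$. A delay by $s$ increases $[\,\cdot\,]_{11/6}$ by a factor of at most $C\jb s^{13/12}$, so this inverse is bounded for $[\,\cdot\,]_{11/6}$. We conclude that $[\beta]_{11/6}\lesssim\delta^{3/2}+o(1)$, which improves (H4).

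\subsubsection*{Highest derivatives}
By (H1) and \eqref{Vdec}, Lemma~\ref{ell}(b) applies and $S\ge\frac14I$. Write
\[
\Phi'=-\zeta'v^\perp-\bar\zeta\,(V'+v-V)^\perp+\nu\tilde f .
\]
We estimate it by \eqref{tame}, \eqref{planar}, (H2), \eqref{Vdec} and $\|v-V\|_N\lesssim\eps^2\jb t^{0+}$. Interpolating $\|\zeta'\|_{N-1}$ between $\|\zeta'\|_0$ and $\|\nabla\zeta'\|_{N-1}$, we obtain
\[
\|\Phi'\|_{N-1}\le\tfrac\nu2\|\nabla\zeta'\|_{N-1}+C_\lambda\big(\|\zeta'\|_0+\eps\jb t^{-1/2+\eta}\big).
\]
By \eqref{Vdec}, $\int\|\zeta'\|_0^2\,dt\le C_\lambda\eps^2$. The energy inequality for $\zeta'_t-\nu\Delta\zeta'=\curl\Phi'$ therefore gives
\begin{equation}\label{zN}
\|\zeta'(t)\|_{N-1}^2+\int_0^t\|\zeta'\|_N^2\le C_\lambda\eps^2\jb t^{2\eta}.
\end{equation}
This improves the second part of (H2).

For the first part we apply \eqref{energy} to $h$. We have $v_t=-v\cdot\nabla v+J^{-1}\Div(JS)$, and so
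\[
\Li{\partial(v,S)}\le C_0\big(D^2+\Li{\nabla(\bar V,V',\tilde v)}+\Li{\partial\sigma}+\nu\Li{\partial E}\big).
\]
Here $D^2\lesssim\eps^2\jb t^{-1}$. The other terms have time integral at most $C_0$, by \eqref{planar}, \eqref{pot}, \eqref{Vinf} and \eqref{BV}. With \eqref{tame}, Gronwall's lemma gives, for small $\eps$,
\[
\|\partial h(t)\|_N\le C_0\jb t^{\eta/2}\Big(\eps+\int_0^t\jb s^{-\eta/2}D\|\zeta\|_N\,ds\Big).
\]
By \eqref{planar} and \eqref{zN}, $\int_{I_T}D\|\zeta\|_N\le o(1)\eps T^\eta$. Hence $\|\partial h\|_N\le C_0\eps\jb t^\eta$ with $C_0$ independent of $C_1$. We choose $C_1=2C_0$.

\subsubsection*{Support}
Let $r(t)$ solve $r(0)=\rho_0$ and
\[
r'=c+|\beta|+\Li q+2\nu\Li E+\Li{\bar V}+\Li{\tilde v}+\sup_{|x|=r}|V'|+\eps\jb t^{-2}.
\]
Suppose that at some time $h$ and $k$ vanish for $|x|\ge r(t)$. Then $p=0$ on the circle $|x|=r(t)$. The characteristic speeds of \eqref{wave}, which are at most $|v|+|S|^{1/2}$, are therefore strictly less than $r'$ on this circle. This remains true for a short time. During that time the local energy inequality for the linear homogeneous equation \eqref{wave} shows that $h=0$ for $|x|\ge r(t)$. By continuity this holds on all of $[0,t_*]$.

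Since $r'\ge\frac12$, \eqref{major} gives $\int_{I_T}\sup_{|x|=r(t)}|V_2|\,dt\le o(1)T^{-1/48+}$. Also $\Li{V_1}\in o(1)\cO(\frac{49}{48}-)$. With (H4), \eqref{pot} and \eqref{qinf} we obtain
\[
r(t)\le\tau+\rho_1-1+C\delta+o(1).
\]
This improves the first part of (H1).

\subsection{Existence and long time behaviour}
Lemma~\ref{local} applies to the data \eqref{data}, and (H1)--(H5) hold for a short time. As long as they hold, they hold with room to spare, and Lemma~\ref{local} continues the solution by a step that is bounded below on bounded time intervals. The norms in (H1)--(H5) depend continuously on $t_*$, and the support of $h$ moves with finite speed. Hence the solution is global and all the estimates above hold on $[0,\infty)$.

By \eqref{BV}, $\sigma(t)$ converges uniformly. Its limit is the constant $\lim c^2$, because $\beta$ and $\Li q$ are integrable. By (H3), $\int_\tau^\infty\|\Box h\|_0\lesssim\eps\jb\tau^{-1/3}$, so $h$ approaches a free wave in the energy norm at this rate. Returning to the original variables, we have proved the main result.

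\begin{theorem}\label{main}
There is an integer $N$ with the following property. Let $\mu>0$, let $\bar v_0\in C_c^\infty(\R^2)^2$ be any solenoidal field, and let $(H_0,H_1)$ be a balanced pair. Then there are $\delta>0$, $\lambda_0$ and, for each $\lambda\ge\lambda_0$, a number $\eps_0(\lambda)>0$ such that for $0<\eps\le\eps_0(\lambda)$ and all data \eqref{data}, the surface Navier--Stokes equations \eqref{NS} have a unique solution on $[0,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] The surface stress is uniformly positive definite and $\frac12\lambda^2\le\sigma\le\frac32\lambda^2$. As $t\to\infty$, the tension converges uniformly to a constant $\sigma_*$.
\item[(ii)] The surface flattens, and the lateral velocity follows the planar flow $\bar v$:
\[
\|\nabla h\|_{W^{2,\infty}}+\lambda^{-1}\|h_t\|_{W^{2,\infty}}\le C\eps\jb{\lambda t}^{-1/2},\qquad\|v-\bar v\|_0\le C_\lambda\eps\jb t^{-1/3}.
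\]
\item[(iii)] There are a change of time $\tau(t)$ with $\tau'(t)\to\sqrt{\sigma_*}$ and a finite energy solution $h_+$ of $(\partial_\tau^2-\Delta)h_+=0$ such that $\|\nabla_{\tau,x}(h-h_+)\|_0\le C\eps\jb\tau^{-1/3}$.
\end{enumerate}
\end{theorem}

\subsection{Energy balance}
The limit $\sigma_*$ has a simple meaning. Let $\mathcal K(t)=\frac12\int_{\Gamma(t)}|\mathbf u|^2$. By Theorem~\ref{main}(ii), the differences $\mathcal K-\frac12\|h_t\|_0^2$ and $\mathcal A-\frac12\|\nabla h\|_0^2$ tend to zero. For the free wave $h_+$, the Riemann--Lebesgue lemma gives $\|\partial_\tau h_+\|_0^2-\|\nabla h_+\|_0^2\to0$. Part (iii) now yields
\[
\sigma_*=\frac1{\mathcal A}\lim_{t\to\infty}\mathcal K(t).
\]
Viscosity brings the lateral flow to rest, but it leaves the energy $\sigma_*\mathcal A>0$ in the transverse waves. These waves carry the excess area to infinity and keep the film under tension.

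\begin{thebibliography}{99}
\bibitem{ALP} H.~Abels, Y.~Liu and A.~Poiatti, \emph{Local well-posedness of a model for fluidic elastic membranes}, arXiv:2612.15800.
\bibitem{BRS} P.~Brandner, A.~Reusken and P.~Schwering, \emph{On derivations of evolving surface Navier--Stokes equations}, Interfaces Free Bound., 24 (2022).
\bibitem{CLLM} Y.~Cai, Z.~Lei, F.~Lin and N.~Masmoudi, \emph{Vanishing viscosity limit for incompressible viscoelasticity in two dimensions}, Comm. Pure Appl. Math., 72 (2019).
\bibitem{EM} D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math., 92 (1970).
\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
\bibitem{Hor} L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
\bibitem{JOR} T.~Jankuhn, M.~A. Olshanskii and A.~Reusken, \emph{Incompressible fluid problems on embedded surfaces: Modeling and variational formulations}, Interfaces Free Bound., 20 (2018).
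\bibitem{Kl} S.~Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math., 23 (1986).
\bibitem{KP} S.~Klainerman and G.~Ponce, \emph{Global, small amplitude solutions to nonlinear evolution equations}, Comm. Pure Appl. Math., 36 (1983).
\bibitem{KRT} S.~Klainerman, I.~Rodnianski and T.~Tao, \emph{A physical space approach to wave equation bilinear estimates}, J. Anal. Math., 87 (2002).
\bibitem{KLG} H.~Koba, C.~Liu and Y.~Giga, \emph{Energetic variational approaches for incompressible fluid systems on an evolving surface}, Quart. Appl. Math., 75 (2017).
\bibitem{Lei} Z.~Lei, \emph{Global well-posedness of incompressible elastodynamics in two dimensions}, Comm. Pure Appl. Math., 69 (2016).
\bibitem{Len} D.~Lengeler, \emph{Asymptotic stability of local Helfrich minimizers}, arXiv:1510.01521.
\bibitem{MV} C.~Mouhot and C.~Villani, \emph{On Landau damping}, Acta Math., 207 (2011).
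\bibitem{ORZ} M.~A. Olshanskii, A.~Reusken and A.~Zhiliakov, \emph{Tangential Navier--Stokes equations on evolving surfaces: Analysis and simulations}, arXiv:2203.01521.
\bibitem{PSW} J.~Pr\"uss, G.~Simonett and M.~Wilke, \emph{On the Navier--Stokes equations on surfaces}, J. Evol. Equ., 21 (2021).
\bibitem{ScW} M.~E. Schonbek and M.~Wiegner, \emph{On the decay of higher-order norms of the solutions of Navier--Stokes equations}, Proc. Roy. Soc. Edinburgh Sect. A, 126 (1996).
\bibitem{SW} G.~Simonett and M.~Wilke, \emph{$H^\infty$-calculus for the surface Stokes operator and applications}, J. Math. Fluid Mech., 24 (2022).
\bibitem{WZZ} W.~Wang, P.~Zhang and Z.~Zhang, \emph{Well-posedness of hydrodynamics on the moving elastic surface}, Arch. Ration. Mech. Anal., 206 (2012).
\bibitem{Wi} M.~Wiegner, \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc., 35 (1987).
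\end{thebibliography}

\end{document}
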